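\documentclass{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Harm}{\operatorname{Harm}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\!\left(\left.\!\!\begin{array}{c} #3 \\ #4 \end{array}\!\right| #5 \right)}

\allowdisplaybreaks

\begin{document}

\title[Tight relative $t$-designs on arbitrarily many shells]{Tight relative $t$-designs on arbitrarily many shells in hypercubes, and integral points on curves}
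\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relative $2e$-design in the hypercube $\mathcal{Q}_n$, or weighted regular $2e$-wise balanced design, is called tight when it meets the Fisher-type bound.
Bannai, Bannai, Tanaka, and Zhu proved a finiteness theorem for these designs under three restrictions: there are two shells, the smaller block size is $O(n^{\delta})$ with $\delta<1/2$, and $e$ is large in terms of $\delta$.
We show that, for every $e\geqslant 3$ and all sufficiently large $n$, every tight relative $2e$-design in $\mathcal{Q}_n$ is a union of complete shells.
Nothing is assumed about the number of shells, their positions, or the weights.
The proof finds, by averaging, one shell whose distances are the zeros of a mildly perturbed Hahn polynomial.
Such polynomials are then excluded using the arithmetic of the Hermite polynomials and Siegel's theorem on integral points.
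\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence problem for tight \emph{relative $t$-designs} in the hypercubes $\mathcal{Q}_n$.
Relative $t$-designs were introduced by Delsarte \cite{Delsarte1977}.
In $\mathcal{Q}_n$ they are the weighted regular $t$-wise balanced designs on $n$ points, and the shells on which a design is supported correspond to its block sizes.
For $t=2e$, Bannai and Bannai \cite{BB2012} gave a Fisher-type lower bound on the number of blocks, which Xiang \cite{Xiang2012} evaluated for any number of shells.
The designs meeting this bound are called \emph{tight}.
Certain unions of complete shells are tight, and we regard these as \emph{trivial}.
For $e=1$ there are many other examples, including the symmetric designs, but very few are known for $e\geqslant 2$.

On one shell, the tight relative $2e$-designs are the classical tight $2e$-designs, whose intersection numbers are the zeros of a Hahn polynomial \cite{Delsarte1973,RW1975}.
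By comparing these zeros with those of a Hermite polynomial, Bannai \cite{Bannai1977} showed that the non-trivial examples are finite in number for each $e\geqslant 5$.
Further work \cite{DS2013,Peterson1977,Xiang2018} led to Xiang's classification \cite{Xiang2023} for all $e\geqslant 2$.
On two shells, small strengths were studied in \cite{BBB2014,BBZ2017,LBB2014}, and a general theory was developed by Bannai, Bannai, Tanaka, and Zhu \cite{BBTZ}.
They obtained a coherent configuration (see also \cite{BSZ2026,Suda2022}) and a Hahn polynomial with integral zeros.
From the latter they deduced the following \cite[Theorem 7.1]{BBTZ}: for $\delta\in(0,1/2)$, $e\geqslant e_0(\delta)$, and $c>0$, only finitely many tight relative $2e$-designs have exactly two block sizes $\ell,m$ with $e\leqslant\ell<m\leqslant n-\ell$ and $\ell<cn^{\delta}$.

Our main result, Theorem \ref{main}, states that \emph{for every $e\geqslant 3$ there is an $n_0(e)$ such that all tight relative $2e$-designs in $\mathcal{Q}_n$ with $n\geqslant n_0(e)$ are trivial.}
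Thus the growth condition disappears, $e_0(\delta)$ is replaced by $3$, and above all the number of shells is arbitrary and may grow with $n$.
We know of no earlier general finiteness theorem for three or more shells.
Non-trivial examples do occur in this range, since the Golay code gives a tight relative $6$-design on three shells (Example \ref{examples}).
Corollary \ref{odd} is a version of the theorem for odd $t\geqslant 7$.
We do not obtain an explicit value of $n_0(e)$, and for $e=2$ we prove only a restriction on the block sizes; see Remark \ref{limits}.

Two difficulties arise when the number $p$ of shells is unrestricted.
First, an individual shell is only known to carry a design of strength $2e-p+1$ \cite[Theorem 3.8]{BBTZ}, which says nothing once $p>2e$.
It is not even clear that some shell has enough blocks to realize $e$ distances.
Second, the polynomials which govern the distances depend on the unknown weights.
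Their coefficients therefore have no product formula of the kind whose prime factors are analyzed in \cite{Bannai1977,BBTZ,Xiang2023}.
We meet the first difficulty by an averaging argument combined with the Bombieri--Pila bound \cite{BP1989}.
This yields a shell with $e$ distances whose polynomial is a Hahn polynomial plus lower terms of controlled size.
For the second, we begin with Bannai's idea \cite{Bannai1977} of adding zeros in symmetric positions.
We then show that the integrality of the zeros leaves so little freedom to the weights that the vector of zeros lies on a fixed algebraic curve, and for $e\geqslant 4$ Siegel's theorem applies.
For $e=3$ we use instead a divisibility condition of Larman--Rogers--Seidel type.

Section \ref{sec: background} fixes notation and recalls known facts.
In Section \ref{sec: tight} we attach a polynomial to each shell of a tight design.
Section \ref{sec: zeros} treats the zeros of such polynomials and makes no reference to designs.
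The main theorem is proved in Section \ref{sec: finiteness}.
The appendix contains the proof of an arithmetic property of the Hermite polynomials (Proposition \ref{Hermite field}).

\section{Harmonic polynomials and relative \texorpdfstring{$t$}{t}-designs in \texorpdfstring{$\mathcal{Q}_n$}{Qn}}\label{sec: background}

We write $(a)_k=a(a+1)\cdots(a+k-1)$ and $\ff{a}{k}=a(a-1)\cdots(a-k+1)$.
The coefficient of $z^k$ in a power series $\Phi$ is denoted by $[z^k]\Phi$.

The vertex set $X=\{0,1\}^n$ of $\mathcal{Q}_n$ is identified with the power set of $\{1,\dots,n\}$.
We take $\emptyset$ as the base vertex, so that the \emph{shells} are $X_{\ell}=\{y\in X:|y|=\ell\}$ for $0\leqslant\ell\leqslant n$.
By the \emph{distance} between $y,y'\in X_{\ell}$ we mean $|y\setminus y'|$.
Let $\Pol_t$ be the space of real functions on $X$ given by polynomials of degree at most $t$ in the coordinates $y_1,\dots,y_n$.

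For $0\leqslant r\leqslant n/2$, let $\Harm_r$ be the space of real polynomials $f=\sum_{|S|=r}f_S\prod_{i\in S}y_i$ such that $\sum_i\partial f/\partial y_i=0$.
Its dimension is $m_r=\binom{n}{r}-\binom{n}{r-1}$.
Fix a basis $\mathscr{B}_r$ of $\Harm_r$ which is orthonormal for the inner product $\sum_Sf_Sg_S$.
Set
\begin{equation*}
	\rho_r(\ell)=\frac{\ff{\ell}{r}\,\ff{(n-\ell)}{r}}{\ff{n}{2r}}, \qquad Q_r^{\ell}(\xi)=\hyp{3}{2}{-\xi,-r,r-n-1}{\ell-n,-\ell}{1}.
\end{equation*}
The \emph{Hahn polynomial} $Q_r^{\ell}$ is defined for $r\leqslant\ell\leqslant n-r$, has degree $r$, and satisfies $Q_r^{\ell}(0)=1$.
The following facts are classical \cite{Delsarte1978}; see \cite[Section 4]{BBTZ} for an account in terms of the Terwilliger algebra.

\begin{lem}\label{harmonic}
Let $0\leqslant e,r,r'\leqslant n/2$.
\begin{enumerate}
\item $\Pol_e$ is spanned by the functions $p(|y|)f(y)$, where $f\in\mathscr{B}_i$, $0\leqslant i\leqslant e$, and $p$ is a polynomial of degree at most $e-i$.
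\item For $f\in\mathscr{B}_r$, $g\in\mathscr{B}_{r'}$, and $0\leqslant\ell\leqslant n$, the average of $fg$ over $X_{\ell}$ is $\delta_{f,g}\,\rho_r(\ell)$.
\item If $r\leqslant\ell\leqslant n-r$ and $y,y'\in X_{\ell}$ are at distance $\xi$, then
\begin{equation*}
	\sum_{f\in\mathscr{B}_r}f(y)f(y')=m_r\rho_r(\ell)Q_r^{\ell}(\xi).
\end{equation*}
\end{enumerate}
\end{lem}

In particular, $\Harm_r$ vanishes on $X_{\ell}$ unless $r\leqslant\ell\leqslant n-r$.
For $\ell\leqslant n/2$, the set $\mathscr{B}_0\cup\dots\cup\mathscr{B}_{\ell}$ gives an orthogonal basis of the functions on $X_{\ell}$, and hence
\begin{equation}\label{completeness}
	\sum_{r=0}^{\ell}m_rQ_r^{\ell}(\xi)=\delta_{\xi,0}\binom{n}{\ell} \qquad (\xi=0,1,\dots,\ell).
\end{equation}
We have $m_r\rho_r(\ell)=\ff{\ell}{r}\ff{(n-\ell)}{r}/\bigl(r!\,\ff{(n-r+1)}{r}\bigr)$.
Reversing the order of summation in $Q_r^{\ell}$ therefore gives
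\begin{equation}\label{Z}
	m_r\rho_r(\ell)Q_r^{\ell}(\xi)=Z_r(\ell,\xi):=[z^r]\,(1-z)^{\xi}\,\hyp{2}{1}{\ell-r+1,\,n-\ell-r+1}{n-2r+2}{z}.
\end{equation}
Here $Z_r$ is a polynomial in $(\ell,\xi)$ of total degree at most $2r$, whose leading term in $\xi$ is $(-\xi)^r/r!$.

The first assertion of the next lemma is due to Ray-Chaudhuri and Wilson \cite{RW1975}.
The second is a form of Nozaki's extension \cite{MN2011,Nozaki2011} of the Larman--Rogers--Seidel theorem.

\begin{lem}\label{few distances}
Let $1\leqslant d\leqslant\min\{\ell,n-\ell\}$, and let $W\subset X_{\ell}$ satisfy $|W|>\binom{n}{d-1}$.
Then at least $d$ non-zero distances occur in $W$.
If there are exactly $d$ of them, say $\xi_1,\dots,\xi_d$, then $\prod_{i\ne j}\xi_i/(\xi_i-\xi_j)$ is an integer for every $j$.
\end{lem}

\begin{proof}
A polynomial $g$ of degree less than $d$ is a linear combination of $Q_0^{\ell},\dots,Q_{d-1}^{\ell}$.
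By Lemma \ref{harmonic}\,(iii), the matrix $\bigl(g(|y\setminus y'|)\bigr)_{y,y'\in W}$ has rank at most $m_0+\dots+m_{d-1}=\binom{n}{d-1}$, so it is singular.
With fewer than $d$ distances, we could choose $g$ to make it the identity matrix $I$.
With exactly $d$, take $g(\xi)=\prod_{i\ne j}(\xi_i-\xi)/(\xi_i-\xi_j)$.
The matrix is then $g(0)I+A$ for a $(0,1)$-matrix $A$.
Thus $-g(0)$ is a rational eigenvalue of $A$, and hence an integer.
\end{proof}

A \emph{weighted subset} is a pair $(Y,\omega)$ with $\emptyset\ne Y\subset X$ and $\omega:Y\to(0,\infty)$.
We call the elements of $Y$ \emph{blocks}, and write
\begin{equation*}
	Y_{\ell}=Y\cap X_{\ell}, \qquad \omega_{\ell}=\sum_{y\in Y_{\ell}}\omega(y), \qquad L=\{\ell:Y_{\ell}\ne\emptyset\}, \qquad X_L=\bigsqcup_{\ell\in L}X_{\ell}.
\end{equation*}

\begin{defn}[{cf.~\cite[Proposition 3.6]{BBTZ}}]
We call $(Y,\omega)$ a \emph{relative $t$-design} if
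\begin{equation}\label{design}
	\sum_{y\in Y}\omega(y)f(y)=\sum_{\ell\in L}\frac{\omega_{\ell}}{|X_{\ell}|}\sum_{y\in X_{\ell}}f(y) \qquad (f\in\Pol_t).
\end{equation}
Equivalently, the left-hand side is invariant under permutations of the coordinates, as a functional on $\Pol_t$.
The design is \emph{trivial} if $Y=X_L$ and $\omega$ is constant on each shell.
\end{defn}

Let $D_e(n,L)$ be the dimension of the restriction of $\Pol_e$ to $X_L$.
For a relative $2e$-design, \eqref{design} applied to $f^2$ shows that $f\in\Pol_e$ vanishes on $Y$ if and only if it vanishes on $X_L$.
This gives the Fisher-type bound of \cite{BB2012}:
\begin{equation}\label{Fisher}
	|Y|\geqslant\dim\bigl(\Pol_e|_Y\bigr)=D_e(n,L).
\end{equation}
The design is \emph{tight} if equality holds.
By \cite{Xiang2012}, if $e\leqslant\ell\leqslant n-e$ for all $\ell\in L$, then
\begin{equation*}
	D_e(n,L)=\sum_{i=0}^{\min\{|L|-1,e\}}\binom{n}{e-i}.
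\end{equation*}
We will not impose this condition on $L$.

\begin{exam}\label{examples}
The Witt $4$-$(23,7,1)$ design is a tight relative $4$-design on one shell, and it gives rise to four on two shells in $\mathcal{Q}_{22}$ \cite{BBZ2017,LBB2014}.
The dual of the binary Golay code of length $23$ is an orthogonal array of strength $6$ with $2^{11}$ words, of weights $0,8,12,16$.
Its non-zero words, with constant $\omega$, form a relative $6$-design with $L=\{8,12,16\}$.
This design is non-trivial, and it is tight because $2047=\binom{23}{3}+\binom{23}{2}+\binom{23}{1}$.
\end{exam}

\section{Tight relative \texorpdfstring{$2e$}{2e}-designs on arbitrarily many shells in \texorpdfstring{$\mathcal{Q}_n$}{Qn}}\label{sec: tight}

\begin{assump}\label{assume tight}
Throughout this section, $e\geqslant 1$, $n\geqslant 2e+2$, and $(Y,\omega)$ is a tight relative $2e$-design in $\mathcal{Q}_n$.
\end{assump}

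For $0\leqslant r\leqslant e$, we equip the real polynomials of degree at most $e-r$ in one variable with the positive semidefinite form
\begin{equation*}
	\langle p,q\rangle_r=\sum_{k=0}^n\omega_k\rho_r(k)p(k)q(k).
\end{equation*}
Its radical consists of the polynomials which vanish on $L\cap[r,n-r]$, so its rank is
\begin{equation*}
	d_r=\min\bigl\{e-r+1,\,|L\cap[r,n-r]|\bigr\}.
\end{equation*}
Choose orthonormal polynomials $p_{r,1},\dots,p_{r,d_r}$ for this form, and define
\begin{equation*}
	K_r(k,k')=\sum_{i=1}^{d_r}p_{r,i}(k)p_{r,i}(k'), \qquad \pi_r(\ell)=\omega_{\ell}\rho_r(\ell)K_r(\ell,\ell).
\end{equation*}
Then
\begin{equation}\label{trace}
	\sum_{\ell=0}^n\pi_r(\ell)=d_r\leqslant e-r+1,
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{extremal}
	\omega_{\ell}\rho_r(\ell)p(\ell)^2\leqslant\pi_r(\ell)\langle p,p\rangle_r \qquad (\deg p\leqslant e-r).
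\end{equation}
Equality holds for $p=K_r(\ell,\cdot)$, which satisfies $\langle p,p\rangle_r=p(\ell)$.
Taking $p=1$ shows that $\pi_r(\ell)>0$ for $\ell\in L\cap[r,n-r]$.

Put $L^{\circ}=L\cap[e,n-e]$.
For $\ell\in L^{\circ}$ we define
\begin{equation}\label{psi l}
	\beta_k(\ell)=\frac{\pi_{e-k}(\ell)}{\pi_e(\ell)} \quad (0\leqslant k\leqslant e), \qquad
	\psi_{\ell}(\xi)=\rho_e(\ell)\sum_{k=0}^e\beta_k(\ell)\,m_{e-k}Q_{e-k}^{\ell}(\xi).
\end{equation}
If $L^{\circ}\ne\emptyset$, then \eqref{trace} yields
\begin{equation}\label{mean}
	\sum_{\ell\in L^{\circ}}\pi_e(\ell)=1, \qquad \sum_{\ell\in L^{\circ}}\pi_e(\ell)\beta_k(\ell)\leqslant k+1.
\end{equation}
So $\pi_e$ is a probability measure on $L^{\circ}$ for which the means of the $\beta_k$ are bounded independently of $|L|$.

The next theorem follows from the usual orthogonality argument for tight designs.
The constancy of the weights is known \cite{BBB2014}, and for two shells the $\psi_{\ell}$ are scalar multiples of the polynomials $\psi_e^{\ell,\ell}$ and $\psi_e^{m,m}$ of \cite[Theorem 5.3]{BBTZ}.

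\begin{thm}\label{kernel}
Under Assumption \ref{assume tight}, the following hold.
\begin{enumerate}
\item For $\ell\in L$, the weight $\omega$ is constant on $Y_{\ell}$, and
\begin{equation*}
	\sum_{r=0}^{\min\{e,\ell,n-\ell\}}m_r\pi_r(\ell)Q_r^{\ell}(|y\setminus y'|)=\delta_{y,y'}|Y_{\ell}| \qquad (y,y'\in Y_{\ell}).
\end{equation*}
In particular, $m_r\pi_r(\ell)\leqslant|Y_{\ell}|$ for all $r$ and $\ell$.
\item For $\ell\in L^{\circ}$, every non-zero distance in $Y_{\ell}$ is a zero of $\psi_{\ell}$.
If $|Y_{\ell}|>\binom{n}{e-1}$, then there are exactly $e$ such distances, so that all zeros of $\psi_{\ell}$ are integers.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the functions $\varphi(y)=p_{r,i}(|y|)f(y)$, where $0\leqslant r\leqslant e$, $1\leqslant i\leqslant d_r$, and $f\in\mathscr{B}_r$.
By \eqref{design} and Lemma \ref{harmonic}\,(ii), they are orthonormal on $(Y,\omega)$.
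If $p$ lies in the radical of $\langle\,,\rangle_r$, then $p(|y|)f(y)$ vanishes on $X_L$.
Hence, by Lemma \ref{harmonic}\,(i), the $\varphi$ form a basis of $\Pol_e|_{X_L}$, and
\begin{equation}\label{dimension}
	D_e(n,L)=\sum_{r=0}^em_rd_r.
\end{equation}
By tightness, the matrix $\bigl(\sqrt{\omega(y)}\,\varphi(y)\bigr)_{y,\varphi}$ is square, so its rows are orthonormal too.
For $y,y'\in Y_{\ell}$, this means by Lemma \ref{harmonic}\,(iii) that the sum in (i) equals $\delta_{y,y'}\,\omega_{\ell}/\omega(y)$.
Setting $y=y'$ shows that $\omega$ is constant on $Y_{\ell}$, and (i) follows.
Since $\psi_{\ell}$ has degree $e$, (ii) follows from (i) and Lemma \ref{few distances}.
\end{proof}

\begin{rem}\label{trivial designs}
Formula \eqref{dimension} does not use tightness.
Since $|X_L|=\sum_{r\leqslant n/2}m_r|L\cap[r,n-r]|$, a trivial design is tight precisely when
\begin{equation}\label{trivial tight}
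	|L\cap[r,n-r]|\leqslant e-r+1 \qquad (0\leqslant r\leqslant e+1).
\end{equation}
In particular, a tight design with $|L^{\circ}|\geqslant 2$, as in \cite[Theorem 7.1]{BBTZ}, is non-trivial.
\end{rem}

We call $(Y,\omega)$ \emph{reduced} if $Y$ contains no complete shell.
In that case $0,n\notin L$.
Replacing all blocks by their complements preserves both tightness and reducedness.

\begin{lem}\label{reduction}
If $(Y,\omega)$ is non-trivial, then deleting its complete shells leaves a reduced tight relative $2e$-design.
\end{lem}

\begin{proof}
As $\omega$ is constant on each $Y_{\ell}$, the remaining set is non-empty and still satisfies \eqref{design}.
The dimension $D_e(n,L)$ drops by at most the number of deleted vertices, so equality persists in \eqref{Fisher}.
\end{proof}

A reduced design has few blocks on the extreme shells:

\begin{lem}\label{small shells}
If $(Y,\omega)$ is reduced and $1\leqslant\ell\leqslant e$, then $|Y_{\ell}|$ and $|Y_{n-\ell}|$ are at most $\ell\binom{n}{\ell-1}$.
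\end{lem}

\begin{proof}
By complementation it is enough to treat $Y_{\ell}$.
Suppose that $|Y_{\ell}|>\ell\binom{n}{\ell-1}$.
By Lemma \ref{few distances}, all of $1,\dots,\ell$ occur as distances in $Y_{\ell}$.
Comparing Theorem \ref{kernel}\,(i) with \eqref{completeness}, we find that
\begin{equation}\label{density}
	\pi_{\ell}(\ell)=|Y_{\ell}|\Big/\binom{n}{\ell}<1.
\end{equation}
Let $p=K_{\ell}(\ell,\cdot)$.
Since $\rho_{\ell}(\ell)=1/\binom{n}{\ell}$, it follows that $p(\ell)=|Y_{\ell}|/\omega_{\ell}=1/\omega(y)$ for $y\in Y_{\ell}$.

For disjoint sets $S,T$ of points with $|S|+|T|=2\ell$, the function
\begin{equation*}
	p(|y|)^2\prod_{i\in S}y_i\prod_{i\in T}(1-y_i)
\end{equation*}
belongs to $\Pol_{2e}$.
Thus \eqref{design} gives
\begin{equation}\label{lambda}
	\sum_{\substack{y'\in Y\\ S\subset y',\ T\cap y'=\emptyset}}\omega(y')p(|y'|)^2=\sum_{k}\omega_kp(k)^2\,\frac{\ff{k}{|S|}\,\ff{(n-k)}{|T|}}{\ff{n}{2\ell}}.
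\end{equation}
Take first $S=y\in Y_{\ell}$ and any $\ell$-set $T$ disjoint from $y$.
The right-hand side is $\langle p,p\rangle_{\ell}=p(\ell)=\omega(y)p(\ell)^2$, which is already the contribution of $y'=y$ to the left-hand side.
Hence every block $y'\supsetneq y$ with $p(|y'|)\ne 0$ satisfies $|y'|>n-\ell$.

By \eqref{density} we have $\omega_{\ell}\rho_{\ell}(\ell)p(\ell)^2<\langle p,p\rangle_{\ell}$, so $\omega_kp(k)^2>0$ for some $k$ with $\ell<k\leqslant n-\ell$.
Therefore \eqref{lambda} is positive whenever $|S|=\ell+1$ and $|T|=\ell-1$.
Let $T$ be any $(\ell-1)$-set.
At most $(\ell-1)\binom{n-1}{\ell-1}$ elements of $X_{\ell}$ meet $T$, so some $y\in Y_{\ell}$ is disjoint from $T$.
Extend $y$ to an $(\ell+1)$-set $S$ disjoint from $T$.
Then there is a block $y'\supset S$ disjoint from $T$ with $p(|y'|)\ne 0$.
As $|y'|>n-\ell$, this block is the complement of $T$.
Thus $X_{n-\ell+1}\subset Y$, which is impossible for a reduced design.
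\end{proof}

For $e\geqslant 4$ we will need only upper bounds on the $\beta_k(\ell)$.
For $e=3$ we also need the following lower bounds.

\begin{lem}\label{lower bounds}
Let $e=3$, let $(Y,\omega)$ be reduced, and let $\ell\in L^{\circ}$ satisfy $n/4\leqslant\ell\leqslant 3n/4$.
Then, with absolute implied constants,
\begin{equation*}
	\beta_2(\ell)\geqslant 1-O(1/n), \qquad \beta_3(\ell)\geqslant\bigl(1-O(1/n)\bigr)\beta_1(\ell).
\end{equation*}
\end{lem}

\begin{proof}
Let $q(k)=(k-2)(n-k-2)$ and $M=\ff{n}{6}/\ff{n}{2}$.
For $2\leqslant k\leqslant n-2$ we have $\rho_1(k)q(k)^2\leqslant M\rho_3(k)$, and at $k=\ell$ the ratio of the two sides is $1-O(1/n)$.
By Theorem \ref{kernel}\,(i) and Lemma \ref{small shells}, both $\pi_1(1)$ and $\pi_1(n-1)$ are at most $1/(n-1)$.
Estimating the terms $k=1$ and $k=n-1$ of $\langle q,q\rangle_1$ by \eqref{extremal}, we get
\begin{equation*}
	\Bigl(1-\frac{2}{n-1}\Bigr)\langle q,q\rangle_1\leqslant M\langle 1,1\rangle_3.
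\end{equation*}
Since $\pi_3(\ell)=\omega_{\ell}\rho_3(\ell)/\langle 1,1\rangle_3$, applying \eqref{extremal} to $q$ at $\ell$ gives $\pi_1(\ell)\geqslant(1-O(1/n))\pi_3(\ell)$.

Next, let $p=K_2(\ell,\cdot)$ and $\tilde{q}(k)=(k-1)(n-k-1)p(k)$, which has degree at most $3$.
For $1\leqslant k\leqslant n-1$ we have $\tilde{q}(k)^2\leqslant\ff{n}{4}\rho_2(k)p(k)^2$, again with ratio $1-O(1/n)$ at $k=\ell$.
As $0,n\notin L$, it follows that $\langle\tilde{q},\tilde{q}\rangle_0\leqslant\ff{n}{4}\langle p,p\rangle_2$.
Now \eqref{extremal} for $\tilde{q}$, together with the equality in \eqref{extremal} for $p$, gives $\pi_0(\ell)\geqslant(1-O(1/n))\pi_2(\ell)$.
\end{proof}

\section{Zeros of perturbed Hahn polynomials}\label{sec: zeros}

\begin{assump}\label{assume psi}
We fix an integer $e\geqslant 2$ and a real number $C\geqslant 1$.
Let $n\geqslant 2e+2$ and $e\leqslant\ell\leqslant n-e$ be integers, let $\beta_0=1$ and $\beta_1,\dots,\beta_e\in[0,C]$, and put
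\begin{equation*}
	\psi(\xi)=\rho_e(\ell)\sum_{k=0}^e\beta_k\,m_{e-k}Q_{e-k}^{\ell}(\xi).
\end{equation*}
This polynomial is unchanged when $\ell$ is replaced by $n-\ell$.
We write
\begin{gather*}
	a=\min\{\ell,n-\ell\}-e+1, \qquad b=\max\{\ell,n-\ell\}-e+1, \\
	c=a+b=n-2e+2, \qquad \tau=\frac{ab}{c^2}, \qquad \gamma=1-4\tau=\frac{(n-2\ell)^2}{c^2}.
\end{gather*}
\end{assump}

Implied constants depend only on $e$ and $C$, except that in statements about a sequence of such polynomials they may depend on the sequence.
Estimates for power series refer to each coefficient of degree at most $e$.

Let
\begin{equation*}
	F_k(z)=\hyp{2}{1}{a+k,\,b+k}{c+2k}{z}, \qquad \alpha_k=\beta_k\frac{\rho_e(\ell)}{\rho_{e-k}(\ell)}=\beta_k\frac{(a)_k(b)_k}{(c-1)_{2k}}=O(\tau^k).
\end{equation*}
By \eqref{Z}, we have
\begin{equation}\label{generating}
	\psi(\xi)=[z^e]\,(1-z)^{\xi}\sum_{k=0}^e\alpha_kz^kF_k(z).
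\end{equation}
The leading term of $\psi$ is $(-\xi)^e/e!$, so there are unique real numbers $\kappa_1,\dots,\kappa_e$ with
\begin{equation*}
	\psi(\xi)=[w^e]\exp\left(-\xi w+\sum_{k=1}^e\frac{\kappa_kw^k}{k}\right).
\end{equation*}
Up to normalization, these are the finite free cumulants of $\psi$; cf.~\cite{AP2018}.
In terms of $x=\kappa_1-\xi$ and $\partial=d/dx$, we have
\begin{align}
	e!\,\psi&=\exp\left(\sum_{k=2}^e\frac{\kappa_k\partial^k}{k}\right)x^e \label{centered} \\
	&=x^e+\frac{\kappa_2}{2}\ff{e}{2}x^{e-2}+\frac{\kappa_3}{3}\ff{e}{3}x^{e-3}+\Bigl(\frac{\kappa_4}{4}+\frac{\kappa_2^2}{8}\Bigr)\ff{e}{4}x^{e-4}+\cdots. \notag
\end{align}
Thus $\kappa_1$ is the mean of the zeros of $\psi$.
Let $x_1,\dots,x_e$ be the zeros of \eqref{centered} in the variable $x$.
Then $\kappa_2,\dots,\kappa_e$ are given by fixed polynomials in $x_1,\dots,x_e$ with rational coefficients, and they determine the $x_j$ up to order.
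In particular,
\begin{equation}\label{power sums}
	\sum_jx_j=0, \qquad \sum_jx_j^2=-\ff{e}{2}\kappa_2, \qquad \sum_jx_j^3=-\ff{e}{3}\kappa_3.
\end{equation}
Here and below, statements about $\kappa_3$ are meant for $e\geqslant 3$.

\begin{lem}\label{cumulants}
Under Assumption \ref{assume psi}, the following hold.
\begin{enumerate}
\item We have
\begin{equation*}
	\kappa_1=c\tau+O(1), \qquad \kappa_2=-c\tau^2-\frac{e+1}{12}+O(\tau), \qquad \kappa_3=-\frac{c\tau^2\gamma}{2}+O(\tau).
\end{equation*}
\item There are polynomials $g_k$ with rational coefficients, depending only on $k$, such that $\kappa_k=c\tau^2g_k(\tau)+O(1)$ for $2\leqslant k\leqslant e$.
Here $g_2=-1$ and $g_3=-(1-4\tau)/2$.
\item Every zero $\xi$ of $\psi$ satisfies $|\xi-c\tau|=O(\sqrt{n})$.
\item Let $e=3$.
Along a sequence for which $n\to\infty$ and $s:=c\gamma$ is bounded,
\begin{align*}
	4\kappa_1&=c-s+4+\beta_1+o(1), \\
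	16\kappa_2&=-c+2s-\tfrac{13}{3}+2\beta_2-\beta_1^2+o(1), \\
	64\kappa_3&=-2s+3\beta_3-3\beta_1\beta_2+\beta_1^3-\beta_1+o(1).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
We substitute $z=1-\exp(-w)$, and let primes denote derivatives in $w$.
By the change of variables formula for residues, $[z^e]\Phi=[w^e]\,\Phi\exp(-w)(w/z)^{e+1}$ for every power series $\Phi$.
Hence \eqref{generating} gives
\begin{equation}\label{three terms}
	\sum_{k=1}^e\kappa_kw^{k-1}\equiv G+U+\frac{R'}{R} \pmod{w^e},
\end{equation}
where
\begin{gather*}
	G=\frac{F_0'}{F_0}=\sum_{j\geqslant 0}G_jw^j, \qquad R=\sum_{k=0}^e\alpha_kz^k\frac{F_k}{F_0}, \\
	U=-1+(e+1)\Bigl(\frac{1}{w}-\frac{1}{\exp(w)-1}\Bigr)\equiv\frac{e-1}{2}-\frac{e+1}{12}w \pmod{w^3}.
\end{gather*}
Because $a+b=c$, the hypergeometric differential equation takes the form $(\exp(w)-1)F_0''+cF_0'=abF_0$, that is,
\begin{equation*}
	cG+(\exp(w)-1)(G^2+G')=c^2\tau.
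\end{equation*}
So $G_0=c\tau$, and for $j\geqslant 1$ we have
\begin{equation*}
	(c+j)G_j=-\sum_{i=1}^j\frac{[w^{j-i}]G^2}{i!}-\sum_{i=2}^j\frac{j-i+1}{i!}\,G_{j-i+1}.
\end{equation*}
In particular,
\begin{equation}\label{G012}
	G_0=c\tau, \qquad G_1=-\frac{c^2\tau^2}{c+1}, \qquad G_2=\frac{c\gamma\,G_1}{2(c+2)}.
\end{equation}
Moreover, there are polynomials $g_{j+1}$ with rational coefficients such that
\begin{equation}\label{Gj}
	G_j=c\tau^2g_{j+1}(\tau)+O(\tau^2) \qquad (j\geqslant 1).
\end{equation}
Indeed, by induction the first sum in the recurrence is $c^2\tau^2$ times a rational polynomial in $\tau$, up to an error $O(c\tau^2)$, and the second sum is $O(c\tau^2)$.

The same formulas apply to $F_k'/F_k$, with $c$ replaced by $c+2k$ and $\gamma$ by $\gamma c^2/(c+2k)^2$.
This changes $\tau$ by $O(1/c)$.
Hence $F_k'/F_k-G=O(1)$, so that $F_k/F_0=O(1)$, $R=1+O(\tau)$, and $R'/R=O(\tau)$.
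Now (i) and (ii) follow from \eqref{three terms}--\eqref{Gj}.

By (ii) we have $\kappa_k=O(n)$ for $k\geqslant 2$.
The coefficient of $x^{e-j}$ in \eqref{centered} is therefore $O(n^{j/2})$.
So all the $x_j$ are $O(\sqrt{n})$, which gives (iii).

In the situation of (iv), we have $c\tau=(c-s)/4$, and \eqref{G012} becomes
\begin{equation*}
	G_0=\frac{c-s}{4}, \qquad G_1=-\frac{c-2s-1}{16}+o(1), \qquad G_2=-\frac{s}{32}+o(1).
\end{equation*}
Passing from $F_0$ to $F_k$ replaces $c$ by $c+2k$ and $s$ by $s+o(1)$.
We now work modulo $w^4$ and up to errors $o(1)$.
Then $F_k/F_0=\exp\bigl(k(w/2-w^2/16)\bigr)$ and $\alpha_k=\beta_k/4^k$, so that
\begin{equation*}
	R=\sum_{k=0}^3\beta_k\zeta^k, \qquad \text{where} \quad \zeta=\frac{z}{4}\exp\Bigl(\frac{w}{2}-\frac{w^2}{16}\Bigr)=\frac{w}{4}-\frac{w^3}{192}.
\end{equation*}
Consequently,
\begin{equation*}
	\log R=\frac{\beta_1}{4}w+\frac{2\beta_2-\beta_1^2}{32}w^2+\frac{3\beta_3-3\beta_1\beta_2+\beta_1^3-\beta_1}{192}w^3.
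\end{equation*}
Inserting these expressions in \eqref{three terms} proves (iv).
\end{proof}

We now ask when all zeros of $\psi$ can be integers.
For small $a$ it is enough to use the integrality of the first few coefficients, as is done for the Hahn polynomials themselves in \cite[Section 7]{BBTZ}.
We need a combination of the coefficients in which the perturbation cancels to leading order.

\begin{prop}\label{sparse}
There are $\varepsilon>0$ and $n_1$, depending only on $e$ and $C$, with the following property.
If $n\geqslant n_1$, $a\leqslant\varepsilon n^{2/3}$, and all zeros of $\psi$ are integers, then these zeros are $a,a+1,\dots,a+e-1$, and $\beta_1\geqslant a$.
\end{prop}

\begin{proof}
Substitute $z=u/(1+u)$ in \eqref{generating}, and use Pfaff's transformation
\begin{equation*}
	F_k(z)=(1+u)^{a+k}\,\hyp{2}{1}{a+k,\,a+k}{c+2k}{-u}.
\end{equation*}
Put $v=a+e-1-\xi$.
Since $[z^e]\Phi=[u^e]\,(1+u)^{e-1}\Phi$, we obtain
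\begin{equation}\label{Pfaff}
	\psi=[u^e]\,(1+u)^v\sum_{k=0}^e\alpha_ku^k\,\hyp{2}{1}{a+k,\,a+k}{c+2k}{-u}=\sum_{i=0}^e(-1)^iA_i\binom{v}{e-i},
\end{equation}
where $A_0=1$ and
\begin{equation*}
	A_1=\frac{a^2}{c}-\alpha_1, \qquad A_2=\frac{a^2(a+1)^2}{2c(c+1)}-\alpha_1\frac{(a+1)^2}{c+2}+\alpha_2.
\end{equation*}
The polynomial $e!\,\psi$ is monic in $v$ with integral zeros, so $e!\,A_i\in\mathbb{Z}$ for all $i$.

For $j=1,2$, let
\begin{equation*}
	\Delta_j=\frac{(a+1)^2}{c+j}-\frac{a^2}{c}=\frac{(2a+1)c-ja^2}{c(c+j)}.
\end{equation*}
As $1\leqslant a\leqslant c/2$, we have $a/c\leqslant\Delta_1\leqslant 3a/c$ and $\Delta_2=O(a/c)$.
Also $\alpha_k=O(a^k/c^k)$.
Hence
\begin{equation*}
	2A_2-A_1^2=\frac{a^2}{c}\Delta_1-2\alpha_1\Delta_2+2\alpha_2-\alpha_1^2=\theta\,\frac{a^3}{c^2}+O\Bigl(\frac{a^2}{c^2}\Bigr)
\end{equation*}
for some $\theta\in[1,3]$.
If $\varepsilon$ is small and $n$ is large, this has absolute value less than $(e!)^{-2}$, and must vanish.
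That forces $a=O(1)$.
Then \eqref{Pfaff} shows that $A_i=O(1/n)$ for $i\geqslant 1$, so all these $A_i$ vanish when $n$ is large.
Thus $\psi=\binom{v}{e}$, which has the stated zeros.
Finally, $A_1=0$ means that $\beta_1=a(c-1)/b\geqslant a$.
\end{proof}

For larger $a$ we use the monic \emph{Hermite polynomial}
\begin{equation*}
	H(x)=\exp(-\partial^2/2)\,x^e,
\end{equation*}
which satisfies $H''=xH'-eH$.
Its zeros $h_1<\dots<h_e$ are real and simple, and $h_{e+1-j}=-h_j$.
The next lemma shows that the asymptotic formula known for the zeros of the Hahn polynomials (\cite{Bannai1977}, \cite[Proposition 6.4]{BBTZ}) survives the perturbation, provided that the zeros are centered at their mean.

\begin{lem}\label{Hermite limit}
Consider a sequence of polynomials as in Assumption \ref{assume psi} with $c\tau^2\to\infty$.
Eventually $\sigma=\sqrt{-\kappa_2}$ and the $x_j$ are real, and when $x_1<\dots<x_e$ we have
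\begin{equation*}
	x_j=\sigma h_j+\frac{\gamma}{6}\,(h_j^2-e+1)+O(1/\sigma).
\end{equation*}
\end{lem}

\begin{proof}
For $e=2$ we have $x_j=\sigma h_j$ and $h_j^2=1$, so let $e\geqslant 3$.
By Lemma \ref{cumulants},
\begin{equation}\label{kappa sigma}
	\sigma^2=c\tau^2+O(1), \qquad \kappa_3=-\frac{\gamma\sigma^2}{2}+O(1), \qquad \kappa_k=O(\sigma^2) \quad (k\geqslant 3).
\end{equation}
Putting $x=\sigma h$ in \eqref{centered} and dividing by $\sigma^e$, we get the monic polynomial
\begin{equation*}
	H(h)-\frac{\gamma}{6\sigma}H'''(h)+O(\sigma^{-2}).
\end{equation*}
Since $h_j$ is a simple zero of $H$, this has a real zero at $h_j+\gamma H'''(h_j)/(6\sigma H'(h_j))+O(\sigma^{-2})$.
The differential equation gives $H'''(h_j)=(h_j^2-e+1)H'(h_j)$.
\end{proof}

The non-zero values of $h_j^2$ are $3$ for $e=3$, $3\pm\sqrt{6}$ for $e=4$, and $5\pm\sqrt{10}$ for $e=5$.
We need the following weak form of Schur's irreducibility results \cite{Schur1931}, for which the appendix gives a direct proof.

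\begin{prop}\label{Hermite field}
\leavevmode
\begin{enumerate}
\item If $e\geqslant 6$, then some $h_j^2$ has degree at least $3$ over $\mathbb{Q}$.
\item If $e\geqslant 4$, then the field $\mathbb{Q}(h_1/h_e,\dots,h_{e-1}/h_e)$ has degree at least $3$ over $\mathbb{Q}$.
\end{enumerate}
\end{prop}

We also use Siegel's theorem, in the following form.

\begin{thm}[{\cite{Siegel1929}; see \cite[Section 7.3]{BG2006}}]\label{Siegel}
Let $\Gamma\subset\mathbb{C}^N$ be an irreducible algebraic curve defined over $\mathbb{Q}$.
If $\Gamma\cap\mathbb{Z}^N$ is infinite, then the projective closure of $\Gamma$ has at most two points at infinity.
\end{thm}

\begin{prop}\label{dense}
Let $e\geqslant 3$.
Suppose that there is a sequence of polynomials as in Assumption \ref{assume psi}, each having only integral zeros, with $c\tau^2\to\infty$.
Then $e=3$, and there is a subsequence along which $\kappa_3=0$ and $c\gamma$ is bounded.
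\end{prop}

\begin{proof}
We pass to subsequences freely, and first arrange that $\gamma\to\gamma_0\in[0,1]$.
Since $\kappa_1$ is the mean of $e$ integers, $ex_j\in\mathbb{Z}$ for all $j$.
Write
\begin{equation*}
	x_j=\delta_j+u_j, \qquad \delta_j=\frac{x_j+x_{e+1-j}}{2}, \qquad u_j=\frac{x_j-x_{e+1-j}}{2}.
\end{equation*}
By Lemma \ref{Hermite limit}, we have $u_j=\sigma h_j+O(1/\sigma)$, and the integers $2e\delta_j$ converge.
We may therefore assume that the $\delta_j$ are the rational constants
\begin{equation}\label{delta}
	\delta_j=\frac{\gamma_0}{6}\,(h_j^2-e+1).
\end{equation}

\emph{Step 1: either $\gamma_0=0$, or $e=4$ and $\gamma_0$ is a non-zero rational multiple of $\sqrt{6}$.}
Suppose that $\gamma_0\ne 0$.
The sum $\sum_j(h_j^2-e+1)^2$ is a positive rational number.
So \eqref{delta} shows that $\gamma_0^2\in\mathbb{Q}$ and that every $h_j^2$ lies in $\mathbb{Q}(\gamma_0)$.
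By Proposition \ref{Hermite field}\,(i), we have $e\leqslant 5$.
If $e=5$, then $h_3=0$ gives $\gamma_0\in\mathbb{Q}$, although $h_5^2$ is irrational.
If $e=4$, then $h_j^2-3=\pm\sqrt{6}$, and the assertion follows.
If $e=3$, then $x_2=\delta_2=-\gamma_0/3$ and $3x_2\in\mathbb{Z}$, so $\gamma_0=1$ and $\tau\to 0$.
Then $-1/3$ is a zero of $x^3+3\kappa_2x+2\kappa_3$, and Lemma \ref{cumulants}\,(i) gives
\begin{equation*}
	0=-\frac{1}{27}-\kappa_2+2\kappa_3=4c\tau^3+\frac{8}{27}+O(\tau),
\end{equation*}
which is impossible.

\emph{Step 2: $\gamma=\gamma_0+O(1/n)$.}
By Step 1, $\tau_0:=(1-\gamma_0)/4$ is positive, so $\sigma^2$ has the order of magnitude of $n$.
Under $j\mapsto e+1-j$ the $\delta_j$ are fixed and the $u_j$ change sign.
Hence \eqref{power sums} gives
\begin{equation*}
	-\ff{e}{3}\kappa_3=\sum_j\delta_j^3+3\sum_j\delta_ju_j^2=3\sigma^2\sum_j\delta_jh_j^2+O(1).
\end{equation*}
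Comparison with \eqref{kappa sigma} shows that $\gamma$ differs by $O(1/n)$ from a constant, which must be $\gamma_0$.

If $e=3$, then $\gamma_0=0$, so $c\gamma$ is bounded, and $\kappa_3=0$ because all $\delta_j$ vanish.
It remains to exclude $e\geqslant 4$, which we now assume.

\emph{Step 3: the points $(x_1,\dots,x_e)$ lie on a fixed algebraic set of dimension at most one.}
By Step 2 and Lemma \ref{cumulants}\,(ii),
\begin{equation}\label{linear growth}
	\kappa_k=c\tau_0^2\,g_k(\tau_0)+O(1) \qquad (2\leqslant k\leqslant e).
\end{equation}
The $\kappa_k$ are rational with bounded denominators, since $ex_j\in\mathbb{Z}$.
So any fixed rational linear combination of them which is bounded may be assumed constant.

If $\gamma_0=0$, then by \eqref{linear growth} this applies to $\kappa_k+g_k(1/4)\kappa_2$ for $3\leqslant k\leqslant e$.
Thus $(\kappa_2,\dots,\kappa_e)$ lies on a fixed line.
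The polynomial map $(x_1,\dots,x_e)\mapsto(\kappa_2,\dots,\kappa_e)$ has finite fibers on the hyperplane $\sum_jx_j=0$ of $\mathbb{C}^e$, so the preimage of this line has dimension at most one.

If $\gamma_0\ne 0$, then $e=4$.
The numbers $g_2(\tau_0)=-1$ and $g_3(\tau_0)=-\gamma_0/2$ form a basis of $\mathbb{Q}(\sqrt{6})$ over $\mathbb{Q}$, and this field contains $g_4(\tau_0)$.
Hence we may assume that $\kappa_4+\lambda\kappa_2+\lambda'\kappa_3$ is constant for some $\lambda,\lambda'\in\mathbb{Q}$.
Our points lie on the plane
\begin{equation*}
	(x_1,x_2,x_3,x_4)=(\delta_1+u_1,\ \delta_2+u_2,\ \delta_2-u_2,\ \delta_1-u_1)
\end{equation*}
with coordinates $u_1,u_2$.
On this plane, $\kappa_2$ and $\kappa_3$ have degree at most $2$ by \eqref{power sums}.
By \eqref{centered} we have $6\kappa_4=x_1x_2x_3x_4-3\kappa_2^2$, whose part of degree $4$ is $u_1^2u_2^2-(u_1^2+u_2^2)^2/12\ne 0$.
So the relation above defines a curve in the plane.

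\emph{Step 4.}
The points $(ex_1,\dots,ex_e)\in\mathbb{Z}^e$ are unbounded.
By Step 3, infinitely many of them lie on one irreducible curve $\Gamma\subset\mathbb{C}^e$.
They are Zariski dense in $\Gamma$, so $\Gamma$ is defined over $\mathbb{Q}$.
By Lemma \ref{Hermite limit}, $(h_1:\dots:h_e)$ is a point at infinity of $\Gamma$, and hence so are all its Galois conjugates.
There are at least three of these by Proposition \ref{Hermite field}\,(ii), contrary to Theorem \ref{Siegel}.
\end{proof}

\section{A finiteness theorem for tight relative \texorpdfstring{$2e$}{2e}-designs in \texorpdfstring{$\mathcal{Q}_n$}{Qn}}\label{sec: finiteness}

We can now prove the main result.

\begin{thm}\label{main}
For every integer $e\geqslant 3$ there exists $n_0=n_0(e)$ such that, for $n\geqslant n_0$, every tight relative $2e$-design in $\mathcal{Q}_n$ is trivial.
That is, the tight relative $2e$-designs in $\mathcal{Q}_n$ are exactly the unions of shells $X_L$ satisfying \eqref{trivial tight}, with weights constant on each shell.
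In particular, only finitely many pairs $(n,Y)$ support a non-trivial tight relative $2e$-design.
\end{thm}

To find a shell with many blocks, we use the following bound.

\begin{thm}[Bombieri and Pila \cite{BP1989}]\label{Bombieri-Pila}
Let $P$ be an absolutely irreducible real polynomial in two variables, of degree $d\geqslant 2$, and let $\eta>0$.
Then $P$ has $O(N^{1/d+\eta})$ zeros in $\{0,1,\dots,N\}^2$, where the implied constant depends only on $d$ and $\eta$.
\end{thm}

The first part of the argument is also valid for $e=2$.

\begin{assump}\label{assume reduced}
Fix $e\geqslant 2$, put $C=25e(e+3)$, and let $\varepsilon$ be given by Proposition \ref{sparse}.
Let $(Y,\omega)$ be a reduced tight relative $2e$-design in $\mathcal{Q}_n$, where $n$ is sufficiently large in terms of $e$.
\end{assump}

In the three claims below, implied constants depend only on $e$.

\begin{claim}\label{claim nonempty}
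$L^{\circ}\ne\emptyset$.
\end{claim}

\begin{proof}
Let $r$ be the maximum of $\min\{\ell,n-\ell\}$ over $\ell\in L$, so that $r\geqslant 1$.
If $r<e$, then $|Y|=O(n^{r-1})$ by Lemma \ref{small shells}, whereas $|Y|\geqslant m_r$ by \eqref{dimension}.
This is impossible for large $n$.
\end{proof}

Thus \eqref{mean} holds.
Let $B_0$ be the set of $\ell\in L^{\circ}$ such that $\beta_k(\ell)>C$ for some $k$.
By Markov's inequality,
\begin{equation}\label{B0}
	\sum_{\ell\in B_0}\pi_e(\ell)\leqslant\sum_{k=1}^e\frac{k+1}{C}=\frac{1}{50}.
\end{equation}
For $\ell\in L^{\circ}\setminus B_0$, the polynomial $\psi_{\ell}$ in \eqref{psi l} satisfies Assumption \ref{assume psi}.
Let $B_1$ be the set of $\ell\in L^{\circ}\setminus B_0$ such that $|Y_{\ell}|\leqslant\binom{n}{e-1}$.

\begin{claim}\label{claim thin}
$\sum_{\ell\in B_1}\pi_e(\ell)=O(n^{-1/4})$.
\end{claim}

\begin{proof}
Recall that $\pi_e(\ell)\leqslant|Y_{\ell}|/m_e$.
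The shells with $|Y_{\ell}|=1$ therefore contribute $O(1/n)$ in total, and every other $\ell\in B_1$ contributes $O(1/n)$.
It suffices to show that only $O(n^{3/4})$ elements $\ell\in B_1$ have $|Y_{\ell}|\geqslant 2$.

With $Z_r$ as in \eqref{Z}, consider the real polynomial in two variables
\begin{equation*}
	P(\ell,\xi)=\sum_{r=0}^eK_r(\ell,\ell)Z_r(\ell,\xi).
\end{equation*}
It has total degree at most $2e$.
The kernel $K_e$ is a positive constant, and $P(\ell,\xi)=K_e\psi_{\ell}(\xi)$ for $\ell\in L^{\circ}$, so $P\ne 0$.
For each $\ell\in B_1$ with $|Y_{\ell}|\geqslant 2$, choose a non-zero distance $\xi_{\ell}$ occurring in $Y_{\ell}$.
By Theorem \ref{kernel}\,(ii), the point $(\ell,\xi_{\ell})\in\{0,\dots,n\}^2$ is a zero of $P$.
By Lemma \ref{cumulants}\,(iii),
\begin{equation}\label{parabola}
	\xi_{\ell}=\frac{(\ell-e+1)(n-\ell-e+1)}{n-2e+2}+O(\sqrt{n}).
\end{equation}

We count these points on each of the at most $2e$ irreducible factors of $P$ over $\mathbb{C}$.
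A factor which is not proportional to a real polynomial has $O(1)$ real zeros, by B\'ezout's theorem applied to it and its complex conjugate.
A real factor of degree at least $2$ accounts for $O(n^{3/4})$ points by Theorem \ref{Bombieri-Pila}.
A line on which $\ell$ is constant contains at most one point.
On any other real line, $\xi_{\ell}$ is an affine function of $\ell$.
Then \eqref{parabola} gives $|(\ell-\ell_1)(\ell-\ell_2)|=O(n^{3/2})$ for some $\ell_1,\ell_2\in\mathbb{C}$ independent of $\ell$, which leaves $O(n^{3/4})$ values of $\ell$.
\end{proof}

\begin{claim}\label{claim good}
There exists $\ell\in L^{\circ}\setminus(B_0\cup B_1)$ such that
\begin{equation*}
	\beta_1(\ell)\leqslant\frac{5}{2}, \qquad a=\min\{\ell,n-\ell\}-e+1>\varepsilon n^{2/3}.
\end{equation*}
\end{claim}

\begin{proof}
By \eqref{mean}, we have
\begin{equation}\label{average}
	\sum_{\ell\in L^{\circ}}\pi_e(\ell)\Bigl(\frac{5}{2}-\beta_1(\ell)\Bigr)\geqslant\frac{1}{2}.
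\end{equation}
By \eqref{B0} and Claim \ref{claim thin}, the terms with $\ell\in B_0\cup B_1$ add up to at most $1/20+O(n^{-1/4})$.

Suppose that the claim fails, and consider a positive term with $\ell\notin B_0\cup B_1$.
Then $a\leqslant\varepsilon n^{2/3}$, and the zeros of $\psi_{\ell}$ are integers by Theorem \ref{kernel}\,(ii).
Proposition \ref{sparse} gives $a\leqslant\beta_1(\ell)<5/2$.
If $a=1$, then $\ell\in\{e,n-e\}$, and $\pi_e(\ell)=O(1/n)$ by Lemma \ref{small shells}.
If $a=2$, then $\ell\in\{e+1,n-e-1\}$, $\beta_1(\ell)\geqslant 2$, and the distance $1$ does not occur in $Y_{\ell}$.
In this case the blocks of $Y_{\ell}$, or their complements, are $(e+1)$-sets no two of which share an $e$-subset.
Hence $|Y_{\ell}|\leqslant\binom{n}{e}/(e+1)$ and $\pi_e(\ell)\leqslant 1/3+O(1/n)$.

Altogether, the sum in \eqref{average} is at most
\begin{equation*}
	\frac{1}{20}+2\cdot\frac{1}{3}\cdot\frac{1}{2}+O(n^{-1/4})<\frac{1}{2},
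\end{equation*}
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e\geqslant 3$, and suppose that non-trivial tight relative $2e$-designs exist for arbitrarily large $n$.
By Lemma \ref{reduction}, we may take them to be reduced.
In each of them choose a shell $\ell$ as in Claim \ref{claim good}.
The polynomials $\psi_{\ell}$ satisfy Assumption \ref{assume psi} and have only integral zeros.
Since $b\geqslant c/2$, we also have $c\tau^2\geqslant a^2/(4c)\to\infty$.
By Proposition \ref{dense}, it follows that $e=3$, and we may assume that $\kappa_3=0$ and that $s=c\gamma=(n-2\ell)^2/c$ is bounded.

By \eqref{centered}, the three distances in $Y_{\ell}$ are then $\kappa_1-x$, $\kappa_1$, and $\kappa_1+x$, where $x=\sqrt{-3\kappa_2}$.
So $\kappa_1$ and $x$ are integers, and $x\to\infty$.
Lemma \ref{few distances}, applied to the middle distance, shows that $(\kappa_1^2-x^2)/x^2$ is an integer.
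Hence $x$ divides $\kappa_1$, and therefore also
\begin{equation*}
	3\kappa_1-4x^2=3(\kappa_1+4\kappa_2).
\end{equation*}
This integer is bounded by Lemma \ref{cumulants}\,(iv), so it is eventually zero.

Pass to a subsequence along which $s$ and the $\beta_k(\ell)$ converge, and denote the limits by $s$ and $\beta_k$.
By Lemma \ref{cumulants}\,(iv), the equations $\kappa_1+4\kappa_2=0$ and $\kappa_3=0$ give
\begin{align}
	2\beta_2&=\tfrac{1}{3}-s-\beta_1+\beta_1^2, \label{first relation} \\
	2s&=3\beta_3-3\beta_1\beta_2+\beta_1^3-\beta_1. \label{second relation}
\end{align}
Since $\ell/n\to 1/2$, Lemma \ref{lower bounds} applies.
Together with Claim \ref{claim good}, it gives
\begin{equation*}
	s\geqslant 0, \qquad 0\leqslant\beta_1\leqslant\tfrac{5}{2}, \qquad \beta_2\geqslant 1, \qquad \beta_3\geqslant\beta_1.
\end{equation*}
From \eqref{first relation} we get $\beta_1(\beta_1-1)\geqslant 5/3$, and hence $\beta_1>4/3$.
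On the other hand, substituting \eqref{first relation} and $\beta_3\geqslant\beta_1$ in \eqref{second relation} yields
\begin{equation*}
	(4-3\beta_1)\,s\geqslant\beta_1\bigl(3+3\beta_1-\beta_1^2\bigr).
\end{equation*}
For $4/3<\beta_1\leqslant 5/2$, the left-hand side is at most zero and the right-hand side is positive.
This contradiction proves the first assertion.
The others follow from it and Remark \ref{trivial designs}.
\end{proof}

For odd strength, derived and residual designs give the following consequence.

\begin{cor}\label{odd}
Let $(Y,\omega)$ be a relative $(2e+1)$-design in $\mathcal{Q}_n$, and put $L_0=L\setminus\{n\}$ and $L_1=\{\ell-1:0<\ell\in L\}$.
Then
\begin{equation*}
	|Y|\geqslant D_e(n-1,L_0)+D_e(n-1,L_1).
\end{equation*}
If $e\geqslant 3$ and $n$ is sufficiently large in terms of $e$, then only trivial designs attain equality.
\end{cor}

\begin{proof}
Fix a point $i$.
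For $j=0,1$, let $Y^j$ be obtained from $\{y\in Y:y_i=j\}$ by deleting the $i^{\mathrm{th}}$ coordinate and keeping the weights.
Apply \eqref{design} to $(1-y_i)f$ and $y_if$, where $f\in\Pol_{2e}$ does not involve $y_i$.
We find that the weighted sum of $f$ over $Y^j$ is a fixed positive linear combination of the averages of $f$ over the shells of $\mathcal{Q}_{n-1}$ indexed by $L_j$.
So $Y^j$ is empty or a relative $2e$-design, and taking squares shows that $\dim(\Pol_e|_{Y^j})=D_e(n-1,L_j)$.
This proves the inequality.

If equality holds, then each non-empty $Y^j$ is tight by \eqref{Fisher}, and hence trivial by Theorem \ref{main}.
Thus $(Y,\omega)$ is invariant under the stabilizer of every point $i$, and these stabilizers generate the symmetric group.
\end{proof}

For two shells strictly between $e$ and $n-e$, the bound in Corollary \ref{odd} is $2\binom{n}{e}$.
This is the bound used in \cite{BBZ2017} to define tight relative $(2e+1)$-designs.

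\begin{rem}\label{limits}
Theorem \ref{main} fails for $e=1$, as the projective planes show.
We do not know whether it holds for $e=2$.
In that case, Lemma \ref{reduction} and Claim \ref{claim good} show that, for large $n$, every non-trivial tight relative $4$-design has a block $y$ with $\varepsilon n^{2/3}<|y|<n-\varepsilon n^{2/3}$.
For $e=3$, Example \ref{examples} shows that $n_0(3)\geqslant 24$.
For $e\geqslant 4$ we know of no non-trivial example at all.
Our argument does not exclude such examples, since it treats one $e$ at a time and gives no explicit value of $n_0(e)$.
\end{rem}

\appendix

\section*{Appendix. Proof of Proposition \ref{Hermite field}}

Write $e=2m+\iota$ with $\iota\in\{0,1\}$.
Then $H(x)=x^{\iota}g(x^2)$, where
\begin{equation*}
	g(v)=\sum_{j=0}^m(-1)^{m-j}\binom{m}{j}\left(\prod_{i=j+1}^m(2i+2\iota-1)\right)v^j\in\mathbb{Z}[v].
\end{equation*}

(i) Let $e\geqslant 6$, and let $p$ be the largest prime not exceeding $e$.
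Then $p=5$ if $e=6$, and $p\geqslant 7$ otherwise.
Hence $p=2i_0+2\iota-1$ for some $i_0$ with $3\leqslant i_0\leqslant m$, and $p$ divides the coefficients of $1,v,v^2$ in $g$.
Up to sign, $g(0)$ is the product of the odd positive integers not exceeding $e$.
By Bertrand's postulate $p>e/2$, so $p^2$ does not divide $g(0)$.

Factor $g$ into monic irreducible polynomials in $\mathbb{Z}[v]$.
Exactly one factor has constant term divisible by $p$.
Since $v^3$ divides $g$ modulo $p$, it divides this factor modulo $p$.
The factor therefore has degree at least $3$, and its zeros are among the $h_j^2$.

(ii) Let $\mathbb{K}$ be the field in question, and suppose that $[\mathbb{K}:\mathbb{Q}]\leqslant 2$.
Since $\sum_jh_j^2=e(e-1)$, we have $h_e^2\in\mathbb{K}$, and hence $h_ih_j\in\mathbb{K}$ for all $i,j$.
For $e\geqslant 6$ this contradicts (i).
For $e=4$, the field $\mathbb{K}$ contains $h_4^2=3+\sqrt{6}$ and $h_3h_4=\sqrt{3}$.
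For $e=5$, it contains $h_5^2=5+\sqrt{10}$ and $h_4h_5=\sqrt{15}$.
In both cases $[\mathbb{K}:\mathbb{Q}]\geqslant 4$, a contradiction.
\qed

\begin{thebibliography}{99}

\bibitem{AP2018}
O. Arizmendi and D. Perales,
Cumulants for finite free convolution,
J. Combin. Theory Ser. A 155 (2018) 244--266.

\bibitem{Bannai1977}
E. Bannai,
On tight designs,
Quart. J. Math. Oxford Ser. (2) 28 (1977) 433--448.

\bibitem{BB2012}
E. Bannai and E. Bannai,
Remarks on the concepts of $t$-designs,
J. Appl. Math. Comput. 40 (2012) 195--207.

\bibitem{BBB2014}
E. Bannai, E. Bannai, and H. Bannai,
On the existence of tight relative $2$-designs on binary Hamming association schemes,
Discrete Math. 314 (2014) 17--37; arXiv:1304.5760.

\bibitem{BBTZ}
E. Bannai, E. Bannai, H. Tanaka, and Y. Zhu,
Tight relative $t$-designs on two shells in hypercubes, and Hahn and Hermite polynomials,
arXiv:2006.02054.

\bibitem{BBZ2017}
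E. Bannai, E. Bannai, and Y. Zhu,
Relative $t$-designs in binary Hamming association scheme $H(n,2)$,
Des. Codes Cryptogr. 84 (2017) 23--53; arXiv:1512.01726.

\bibitem{BSZ2026}
E. Bannai, S. Suda, and Y. Zhu,
$P$-polynomial coherent configurations,
arXiv:2608.03834.

\bibitem{BG2006}
E. Bombieri and W. Gubler,
Heights in Diophantine geometry,
Cambridge University Press, Cambridge, 2006.

\bibitem{BP1989}
E. Bombieri and J. Pila,
The number of integral points on arcs and ovals,
Duke Math. J. 59 (1989) 337--357.

\bibitem{Delsarte1973}
P. Delsarte,
An algebraic approach to the association schemes of coding theory,
Philips Res. Rep. Suppl. No. 10 (1973).

\bibitem{Delsarte1977}
P. Delsarte,
Pairs of vectors in the space of an association scheme,
Philips Res. Rep. 32 (1977) 373--411.

\bibitem{Delsarte1978}
P. Delsarte,
Hahn polynomials, discrete harmonics, and $t$-designs,
SIAM J. Appl. Math. 34 (1978) 157--166.

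\bibitem{DS2013}
P. Dukes and J. Short-Gershman,
Nonexistence results for tight block designs,
J. Algebraic Combin. 38 (2013) 103--119; arXiv:1110.3463.

\bibitem{LBB2014}
Z. Li, E. Bannai, and E. Bannai,
Tight relative $2$- and $4$-designs on binary Hamming association schemes,
Graphs Combin. 30 (2014) 203--227.

\bibitem{MN2011}
O. R. Musin and H. Nozaki,
Bounds on three- and higher-distance sets,
European J. Combin. 32 (2011) 1182--1190; arXiv:1005.2639.

\bibitem{Nozaki2011}
H. Nozaki,
A generalization of Larman--Rogers--Seidel's theorem,
Discrete Math. 311 (2011) 792--799.

\bibitem{Peterson1977}
C. Peterson,
On tight $6$-designs,
Osaka J. Math. 14 (1977) 417--435.

\bibitem{RW1975}
D. K. Ray-Chaudhuri and R. M. Wilson,
On $t$-designs,
Osaka J. Math. 12 (1975) 737--744.

\bibitem{Schur1931}
I. Schur,
Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome,
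J. Reine Angew. Math. 165 (1931) 52--58.

\bibitem{Siegel1929}
C. L. Siegel,
\"Uber einige Anwendungen diophantischer Approximationen,
Abh. Preuss. Akad. Wiss. Phys.-Math. Kl. (1929), Nr. 1.

\bibitem{Suda2022}
S. Suda,
$Q$-polynomial coherent configurations,
arXiv:2104.04225.

\bibitem{Xiang2012}
Z. Xiang,
A Fisher type inequality for weighted regular $t$-wise balanced designs,
J. Combin. Theory Ser. A 119 (2012) 1523--1527.

\bibitem{Xiang2018}
Z. Xiang,
Nonexistence of nontrivial tight $8$-designs,
J. Algebraic Combin. 47 (2018) 301--318.

\bibitem{Xiang2023}
Z. Xiang,
Classification of tight $2s$-designs with $s\geqslant 2$,
arXiv:2312.14778.

\end{thebibliography}

\end{document}
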